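# Exact Hawking radiation from a five-dimensional Lovelock black hole: suppression of every scalar mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the emission of a massless scalar field by the asymptotically flat five-dimensional Lovelock black hole, keeping the exact greybody factors. We prove that, at fixed mass $M$, the emission rate decreases strictly with the Gauss–Bonnet coupling $\alpha$ at every frequency and in every partial wave, for $0\le\alpha\le M/5$. This interval contains all linearly stable black holes with $\alpha\ge0$. The luminosity therefore decreases too, both at fixed mass and at fixed horizon radius. A small cosmological constant does not make the coupling negligible, and a large one reverses its effect at high frequency.

## 1 Introduction

Hawking showed that a black hole emits a Planck spectrum multiplied by a greybody factor, which is the probability of crossing the surrounding potential barrier [1]. Parikh and Wilczek later described the emission as tunneling through the horizon [2]. To leading order, this picture and its Hamilton–Jacobi version give the Boltzmann factor $e^{-\beta\omega}$ but omit the barrier. Saleh, Bouetou and Kofane [3] applied the Hamilton–Jacobi method to the five-dimensional Lovelock black hole [4]. From plots of the tunneling rate they concluded that the Gauss–Bonnet coupling slows the radiation.

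The greybody factors also depend on the coupling. Grain, Barrau and Kanti [5] and Konoplya and Zhidenko [6] computed them numerically. Zhang, Li and Chen [7] obtained approximate formulas for the de Sitter case. In a numerical study at fixed horizon radius, Li and Zhang [8] found that the coupling raises the greybody factors and lowers the temperature, and that the second effect prevails in their examples. Rigorous bounds on greybody factors are known [9], but they do not compare nearby values of the coupling. To our knowledge, the suppression of the exact spectrum has not been proved.

In this paper we prove it, uniformly in frequency and angular momentum, for $0\le\alpha\le M/5$. Beroiz, Dotti and Gleiser [10] showed that the black hole is gravitationally unstable when $(3-2\sqrt2)M<\alpha<M$, in our normalization. Since $3-2\sqrt2\approx0.172$, no stable black hole with positive coupling is left out.

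## 2 Hawking radiation of the black hole

### 2.1 Metric and emission rate

The line element is $ds^2=f\,dt^2-f^{-1}dr^2-r^2d\Omega_3^2$, with

$$f=\frac{4\alpha-4M+2r^2-\Lambda r^4/3}{4\alpha+r^2+\sqrt{r^4+\frac43\alpha\Lambda r^4+16M\alpha}} .$$

Until Section 2.7 we take $\Lambda=0$. The horizon radius and inverse temperature are then

$$r_H=\sqrt{2(M-\alpha)},\qquad \beta=4\pi(M+\alpha)/r_H .$$

Let $dx=dr/f$, and let a prime denote $d/dx$. A mode $e^{-i\omega t}r^{-3/2}\psi\,Y_\ell$ of the minimally coupled massless field obeys

$$\psi''+q\psi=0,\qquad q=\omega^2-V,\qquad V=f\Big(\frac{\lambda}{r^2}+\frac{3f}{4r^2}+\frac{3f_r}{2r}\Big),$$

where $\lambda=\ell(\ell+2)$. If $\mathcal T_\ell$ is the transmission probability, the spectrum is

$$\frac{d^2E}{dt\,d\omega}=\frac{\omega}{2\pi}\sum_\ell(\ell+1)^2N_\ell,\qquad N_\ell=\frac{\mathcal T_\ell}{e^{\beta\omega}-1}.$$

**Theorem.** *At fixed $M$, for $0\le\alpha\le M/5$, all $\ell\ge0$ and all $\omega>0$,*

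$$\partial_\alpha\ln\mathcal T_\ell\le\tfrac{19}{20}\,\omega\,\partial_\alpha\beta. \tag{1}$$

The proof occupies Sections 2.2–2.5. We use units $2M=1$, put $a=\alpha/M\le1/5$, and denote $\partial_a$ by a dot. Thus $r_H^2=1-a$ and $\dot\beta=\pi(3-a)/r_H^3$.

### 2.2 The potential barrier

Set $u=1-f\in(0,1)$, $s=au^2$ and $\nu=\lambda+3/4$. Then

$$r^2=\frac{1-s}{u},\qquad v\equiv|u'|=\frac{2(1-u)u^{3/2}\sqrt{1-s}}{1+s}.$$

The potential is $V=\nu y+w$, where

$$y=\frac f{r^2}=\frac{u(1-u)}{1-s},\qquad w=u^2(1-u)k(s),\qquad k=\frac3{1+s}-\frac{3}{4(1-s)} .$$

For $s\le1/5$ we have $\frac32\le k\le\frac94$, $\frac{13}4\le-k_s\le\frac{15}4$ and $0\le k_{ss}\le\frac92$. With $\sigma=-\partial_a\ln v>0$ at fixed $u$,

$$\frac\sigma v=\frac{(3-s)\sqrt u}{4(1-s)^{3/2}(1-u)}\le\frac{\dot\beta\sqrt u}{4\pi(1-u)},\qquad \frac yv\le\frac{\gamma\dot\beta}{\sqrt u}, \tag{2}$$

where $\gamma=(1+a)/[2\pi(3-a)]<0.0683$.

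We need bounds on $P=-V_{uu}$. With $n=1-3au(1-u)-a^2u^3$,

$$-y_{uu}=\frac{2n}{(1-s)^3}=\sum_\pm\frac{1\pm\sqrt a}{(1\pm\sqrt a\,u)^3}.$$

This is convex in $u$. Its endpoint values show that it is at most $2.2$ for $u\le3/5$ and at most $3.75$ everywhere. Moreover $n\ge0.85(1-s)$, and

$$n-\sqrt u(1-s)=(1-\sqrt u)\,[1-3au(1+\sqrt u)]+s(\sqrt u-au)\ge0 .$$

Indeed, the bracket can be negative only if $u>4/5$ and $a>1/6$. In that case the first term exceeds $-0.03$ and the second exceeds $0.07$. Hence

$$-y_{uu}\ge\max(1.7,\,2\sqrt u)/(1-s)^2. \tag{3}$$

Next,

$$-w_{uu}=13.5u-4.5-sb-4s^2(1-u)k_{ss},$$

where $b=(6u-2)(\frac94-k)/s-(14u-10)k_s$. The bounds on $k$ give $4s^2(1-u)k_{ss}\in[0,0.06]$ and

$$|b-70u+42|\le\tfrac14\big(|6u-2|+|14u-10|\big).$$

For $u\le3/5$ it follows that $70u-45\le b\le0.8$, so $-w_{uu}-13.5u\in[-4.65,-3.9]$. For $u\ge3/5$ it follows that $|b-70u+42|\le2$, so $-w_{uu}\in[2,9]$. Therefore

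$$\begin{aligned}1.7\nu+13.5u-4.65&\le P\le2.2\nu+13.5u-3.9&&(u\le\tfrac35),\\ 1.7\nu+2&\le P\le3.75\nu+9&&(u\ge\tfrac12).\end{aligned} \tag{4}$$

In the rest of this subsection $\ell\ge1$, so $\nu\ge15/4$ and $P>0$. The derivative

$$V_u=\nu\frac{1-2u+s}{(1-s)^2}+u\,[(2-3u)k+2s(1-u)k_s] \tag{5}$$

is positive at $u=1/2$ and negative at $u=3/5$. Thus $V$ has a single maximum $V_m$, at some $u_0\in(\frac12,\frac35)$.

**Lemma 1.** *If $\ell\ge1$ and $\omega^2\le V_m$, then $2qV''+3V'^2\ge0$ wherever $q>0$.*

*Proof.* Let $P_*$ be the least value of $P$ between $u$ and $u_0$. Then $V_u^2\ge2P_*(V_m-V)\ge2P_*q$. Since $V''=-v^2(P-V_u\,\partial_u\ln v)$, it suffices to show that $P-V_u\,\partial_u\ln v\le3P_*$. Here

$$\partial_u\ln v=\frac3{2u}-\frac1{1-u}-\frac{au}{1-s}-\frac{2au}{1+s}. \tag{6}$$

For $u\le1/2$ and for $u\ge3/5$, this has the sign of $V_u$, and (4) gives $P\le3P_*$. In between, its modulus is at most $1$ and $|V_u|\le0.1(2.2\nu+4.2)$. The claim then follows from $1.1(2.2\nu+4.2)\le3(1.7\nu+2)$. ∎

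At fixed $u$ we have $\dot V=y\,e$, where

$$e=\frac{u^2(\nu-u\chi)}{1-s},\qquad \chi=\frac{3(1-s)^2}{(1+s)^2}+\frac34\in\Big[2,\frac{15}4\Big]. \tag{7}$$

**Lemma 2.** *If $\ell\ge1$, then $e/V$ is nonnegative and increasing in $u$, and $|e_u|\le\sqrt u\,P$.*

*Proof.* Both $\chi$ and $(1-s)k$ decrease with $s$, so the first claim follows from

$$\frac eV=\frac{\nu+(\nu-\chi)u/(1-u)}{\nu/u+(1-s)k}.$$

For the second claim,

$$e_u=\frac{2\nu u}{(1-s)^2}+u^2\big[3(1-s)k_s+2s\big((1-s)k_{ss}-k_s\big)\big],$$

and the square bracket lies in $[-\frac{45}4,0]$. For $u\ge0.35$ we have $w_{uu}\le0$, and (3) gives $e_u\le\sqrt uP$. For $u\le0.35$,

$$P-e_u/\sqrt u\ge\nu(1.7-2\sqrt u)+13.5u-4.65\ge1.725-7.5\sqrt u+13.5u>0 .$$

Finally, $-e_u\le\frac{45}4u^2-\frac{15}2u$. This is positive only for $u>2/3$, where it is at most $15/4<\sqrt uP$. ∎

### 2.3 Variation of the greybody factor

Let $\psi_\mp\sim e^{\mp i\omega x}$ as $x\to\mp\infty$, and put $W=\psi_-'\psi_+-\psi_-\psi_+'$. Then $\mathcal T_\ell=4\omega^2/|W|^2$. Define $z_\mp=\pm\psi_\mp'/\psi_\mp$ and

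$$G=\operatorname{Re}\frac1{z_-+z_+},\qquad K=\operatorname{Re}\frac{z_-z_+-q}{z_-+z_+}.$$

The radial equation gives $K'=V'G$. We also have

$$\frac{\psi_\pm}{W}=\frac{i}{2\omega}\big(\bar\psi_\mp+\mathcal R_\mp\psi_\mp\big),\qquad|\mathcal R_\mp|^2=1-\mathcal T_\ell. \tag{8}$$

Hence, for either $\psi=\psi_\pm$ and the corresponding $\mathcal R$,

$$G=-\frac{\operatorname{Im}(\mathcal R\psi^2)}{2\omega},\qquad K=\frac{\operatorname{Im}[\mathcal R(\psi'^2+q\psi^2)]}{2\omega}.$$

For an integrable change $\delta V$ at fixed $x$, first-order perturbation theory gives

$$\delta\ln\mathcal T_\ell=-2\int\delta V\,G\,dx. \tag{9}$$

Place the origin of $x$ at a fixed value of $u$, and let $\xi=\dot x$ at fixed $u$. Then $\xi'=\sigma$, and the $a$-derivative of $V$ at fixed $x$ is $ye-\xi V'$. Since $\xi K\to0$ at both ends, integration by parts yields

$$\partial_a\ln\mathcal T_\ell=-2\int(\sigma K+y\,e\,G)\,dx. \tag{10}$$

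We estimate this integral with three tools. The first is the standard estimate behind Visser's transmission bounds [9]. Suppose that $\phi_\tau=\Pi$ and $\Pi_\tau=-Z^2\phi$, with $Z>0$ and conserved flux $F=|\operatorname{Im}\bar\phi\Pi|>0$. Define $D\ge0$ by

$$\cosh D=\frac{|\Pi|^2+Z^2|\phi|^2}{2ZF}.$$

Differentiating and using $|\phi\Pi|\ge F$ gives $|D_\tau|\le|Z_\tau/Z|$. Algebraically,

$$Z|\phi|^2\le Fe^D,\qquad|\phi\Pi|\le F\cosh D,\qquad|\Pi^2+Z^2\phi^2|=2ZF\sinh D. \tag{11}$$

Call a half-line of $x$ a *flank* if $q>0$ and $V'\ne0$ on it. On a flank, $\psi$ and $z$ refer to the solution normalized at its infinite end. Take $Z=p\equiv\sqrt q$. Then $D\le\ln(\omega/p)$, so

$$|G|\le\frac{|\psi|^2}{2\omega}\le\frac{\omega}{2q},\qquad|K|\le\frac V{2\omega}. \tag{12}$$

The energy $|\psi'|^2+q|\psi|^2$ starts at $2\omega^2$, has derivative $-V'|\psi|^2$, and is at least $2p\omega$. Integrating from the infinite end, we obtain

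$$\mu\equiv\int|V'||\psi|^2\,|dx|\le2\omega(\omega-p)\le2V. \tag{13}$$

The second tool is a monotonicity property of $|\psi|$, of the kind studied by Hartman [11].

**Lemma 3.** *If $2qV''+3V'^2\ge0$ on a flank, then $\operatorname{Re}z\ge0$ on that flank and on any adjoining interval where $q\le0$.*

*Proof.* By reflection it suffices to treat the left flank. The hypothesis says that $\epsilon=(1/p)'>0$ is nondecreasing. Put $m=\operatorname{Re}(\bar\psi\psi')/2\omega$. Then $(\cosh D)'=\epsilon m'$, so

$$\Big(\frac{\cosh D-1}{\epsilon}-m\Big)'=-\frac{(\cosh D-1)\,\epsilon'}{\epsilon^2}\le0 .$$

The expression in parentheses vanishes at the infinite end, because $D=O(V)$ and $V^2/V'\to0$. Hence $m\ge0$. Where $q\le0$, we have $2\omega m'=|\psi'|^2-q|\psi|^2\ge0$. ∎

The third tool makes the estimate uniform near the top of the barrier. Its proof uses Hille's Green transform on a complex path [12].

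**Lemma 4.** *If $\lambda\ge2\omega^2$, then $\int yG\,dx>0$.*

*Proof.* By (9), we must show that $\mathcal T_\ell$ has negative derivative with respect to $\lambda$, treated as a continuous parameter. For $\phi=r^{-3/2}\psi$, $\rho=r^2$ and $\Delta=\rho^2f$, the radial equation reads

$$\Pi=4\Delta\phi_\rho,\qquad\Pi_\rho=(\lambda-\omega^2\rho/f)\,\phi .$$

With $g=f/u$, we have $1/u=(\rho+\sqrt{\rho^2+4a})/2$ and

$$\rho-r_H^2=g+\frac{ag}{1+g}=f\Big(\frac1u+a\Big),\qquad\frac\rho f=g+2+\frac{r_H^2}g. \tag{14}$$

The equation thus has no singularity in $\operatorname{Re}\rho>0$ other than the horizon. We continue it to the line $\rho=r_H^2+i\zeta$, $\zeta>0$.

On this line (14) forces $\operatorname{Re}g\le0$, so $\operatorname{Re}(\rho/f)\le2$. Also $0\le\arg(1/u+a)\le\arg\rho<\pi/2$, so $\Delta=i\zeta\rho^2/(1/u+a)$ has negative real part. Every nonzero solution therefore satisfies

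$$\frac d{d\zeta}\operatorname{Im}(\bar\phi\Pi)=\Big(\lambda-\omega^2\operatorname{Re}\frac\rho f\Big)|\phi|^2-\frac{\operatorname{Re}\Delta}{4|\Delta|^2}|\Pi|^2>0 .$$

Let $\phi_1\sim(\rho-r_H^2)^{i\beta\omega/4\pi}$ be outgoing at the horizon, and let $\phi_2\sim r^{-3/2}e^{i\omega r}$ be outgoing at infinity. For $\phi_1$, the quantity $\operatorname{Im}(\bar\phi\Pi)$ has a positive limit as $\zeta\to0$. For $\phi_2$, it tends to zero as $\zeta\to\infty$. Hence $\Pi_1/\phi_1$ and $-\Pi_2/\phi_2$ both have positive imaginary part along the line.

The Wronskian $\mathcal W=\Pi_1\phi_2-\phi_1\Pi_2$ is thus nonzero. Since $\partial_\lambda\mathcal W=\int\phi_1\phi_2\,d\rho$,

$$\partial_\lambda\ln|\mathcal W|=\operatorname{Re}\int_0^\infty\frac{i\,d\zeta}{\Pi_1/\phi_1-\Pi_2/\phi_2}>0 .$$

By (8), $|\mathcal W|^2$ equals $1/\mathcal T_\ell-1$ times a positive factor independent of $\lambda$. ∎

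### 2.4 Modes with $\ell\ge1$

Let $u_2\le u_0\le u_1$ be the turning points, with $u_1=u_2=u_0$ if $\omega^2\ge V_m$. The two flanks are $u>u_1$ and $u<u_2$.

Concavity in $u$ gives

$$V(u)\le(1.25\nu+2.25)(1-u),\qquad V(u_1)\ge2V(\tfrac12)(1-u_1)\ge\tfrac12(\nu+1)(1-u_1).$$

So $V\le\omega^2\min\{1,\,3(1-u)/(1-u_1)\}$ for $u>u_1$. By (2) and (12),

$$2\int_{\rm flanks}\sigma|K|\,dx\le\frac{\omega\dot\beta}{4\pi}\Big[1+\ln3+\int_0^{3/5}\frac{\sqrt u\,du}{1-u}\Big]\le0.208\,\omega\dot\beta. \tag{15}$$

**Case $2\omega^2\ge\lambda$.** By (14), $y\le1/(2+2r_H)<0.264$. Also $w\le1/3$. Hence $q\ge0.236\nu-0.709>0$, and the flanks fill the line. Equations (2), (7) and (12) give

$$2\int y\,e\,|G|\,dx\le\frac{\gamma\,\omega\dot\beta}{1-a}\;\frac{\int_0^1u^{3/2}(\nu-2u)\,du}{0.236\nu-0.709}\le0.46\,\omega\dot\beta,$$

since the last ratio is largest at $\nu=15/4$. Together with (10) and (15), this proves (1).

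**Case $2\omega^2\le\lambda$.** Put $c=e(u_2)\ge0$. By Lemma 4, replacing $e$ by $e-c$ in (10) can only increase the right side.

Between distinct turning points, Lemmas 1 and 3 give $\operatorname{Re}z_\pm\ge0$. There $G\ge0$ and

$$K=\operatorname{Re}\,(z_-^{-1}+z_+^{-1})^{-1}-qG\ge0 .$$

Lemma 2 gives $e\ge cV/V(u_2)\ge c$ on the same interval. This interval therefore makes a nonpositive contribution. From (2), (12) and (15) we obtain

$$\partial_a\ln\mathcal T_\ell\le0.208\,\omega\dot\beta+\frac{\gamma\dot\beta}{\omega}\int_{\rm flanks}\frac{|e-c|}{\sqrt u\,|V_u|}\,d\mu. \tag{16}$$

On the flank $u>u_1$, (4) gives

$$V_u(u_2)^2\le2(2.2\nu+4.2)[V_m-V(u_2)],\qquad V_u(u)^2\ge2(1.7\nu+2)[V_m-V(u_2)].$$

Hence $V_u(u_2)\le1.22|V_u(u)|$, and Lemma 2 yields

$$|e-c|\le\sqrt u\,\big(V_u(u_2)+|V_u(u)|\big)\le2.22\sqrt u\,|V_u(u)| .$$

Since $\mu\le2\omega^2$, this flank contributes at most $4.44\,\gamma\omega\dot\beta\le0.304\,\omega\dot\beta$.

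On the flank $u<u_2$, Lemma 2 gives $|e-c|\le\sqrt{u_2}\,V_u(u)$. By concavity $V\le\nu u$, so (13) gives $\mu\le2\min(\omega^2,\nu u)$. Integration by parts then shows that $\int u^{-1/2}d\mu\le4\omega\sqrt\nu$. Also

$$\nu u_2\le\frac{V(u_2)}{1-u_2}\le2.5\,\omega^2 .$$

This flank therefore contributes at most $4\sqrt{2.5}\,\gamma\omega\dot\beta\le0.432\,\omega\dot\beta$.

The three coefficients in (16) add up to $0.944<19/20$, which proves (1) for $\ell\ge1$.

### 2.5 The mode $\ell=0$

Now $V=h'/2+h^2/4$, with $h=(\ln r^3)'=3f/r$. Put $\hat z_\mp=z_\mp\mp h/2$ and

$$J=\frac{|\hat z_-|^2-|\hat z_+|^2}{2|\hat z_-+\hat z_+|^2},\qquad L=\operatorname{Re}\frac{\hat z_-\hat z_+-\omega^2}{\hat z_-+\hat z_+}.$$

The radial equation gives $G'=hG+2J$ and $L'=hJ'$. Equation (9) becomes

$$\partial_a\ln\mathcal T_0=2\int J\,\dot h\,dx,$$

with $\dot h$ taken at fixed $x$.

Let $R=r/r_H$, and choose a point $r_*$ with $u_*\ge3/5$. Redefine $\xi$ as $\dot x$ at fixed $R$ for $r<r_*$, and as $\dot x$ at fixed $r$ for $r>r_*$. On each side $\dot h=-(\xi h)'$, and at $r_*$ the function $\xi$ jumps by $r_*/(2r_H^2f_*)$. Two integrations by parts give

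$$\partial_a\ln\mathcal T_0=\frac{3J(r_*)}{r_H^2}-2\int L\,d\xi, \tag{17}$$

where the integral includes the jump. The boundary terms vanish because $h$ and $L$ are $O(f)$ at the horizon and $O(1/r)$ at infinity.

Apply (11) with $\phi=R^{-3/2}\psi_-$, $\Pi=r^3\phi'$, $d\tau=dx/r^3$, $Z=\omega r^3$ and $F=\omega r_H^3$. Then $D\le3\ln R$, and (8) gives

$$|\phi|\le1,\qquad|J|\le\tfrac12\cosh(3\ln R),\qquad|L|\le\omega\sinh(3\ln R).$$

By (14), $f=ur_H^2(R^2-1)/(1+au)$. Direct differentiation gives

$$r<r_*:\quad d\xi=\Big[\frac{(1+u)(1+au)}{1+s}-\frac{1+au}{2u}\Big]\frac{dR}{r_H^3(R^2-1)},$$

$$r>r_*:\quad|d\xi|=\frac{u\,|du|}{2rf^2}.$$

The bracket lies in $[0,(3-a)/2]$. We also have $R^{-2}\le u$ and

$$\frac{\sinh(3\ln R)}{R^2-1}=\frac{R^4+R^2+1}{2R^3},$$

which is at most $3/2$ for $1\le R\le2$. Adding the inner region, the jump and the outer region, we find $2\int|L|\,|d\xi|\le C\omega\dot\beta$, where

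$$C=\frac{3(R_*-1)}{2\pi}+\gamma\,\frac{R_*^2+1+R_*^{-2}}{u_*}+\gamma\int_0^{u_*}\frac{1+u+u^2}{1-u}\,du .$$

**Case $\omega\ge0.45$.** Take $u_*=4/5$. Then $R_*^2\le1.3625$ and $C\le0.080+0.265+0.199=0.544$. Since $r_H^{-2}\le\dot\beta/3\pi$, the first term of (17) is at most $0.177\dot\beta\le0.394\,\omega\dot\beta$. This proves (1).

**Case $\omega\le0.45$.** Take $u_*=3/5$. Then $R_*\le1.391$ and $C\le0.68$. It suffices to show that $J(r_*)\le0$, and we do this by proving $|\hat z_-|\le\omega\le|\hat z_+|$ at $r_*$.

For $u\le0.3$ and $\nu=3/4$, (4)–(6) give $P\le1.8$, $V_u\ge3/4$ and $\partial_u\ln v\ge3$. Hence $V''>0$ there. For $0.3\le u\le0.6$ we have $V\ge1/4>\omega^2$. Lemma 3 therefore gives $\operatorname{Re}z_+(r_*)\ge0$, and

$$|\hat z_+(r_*)|\ge h(r_*)/2>0.46>\omega .$$

For the other inequality, let $X=\Pi+iF\phi$ and $S=R^{3/2}-R^{-3/2}$. Both vanish at the horizon, and

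$$X'=i\omega R^{-3}X-\omega F(R^3-R^{-3})\phi,\qquad S'=\tfrac12h\,(R^{3/2}+R^{-3/2}).$$

For $r\le r_*$,

$$\frac h{2S}=\frac{3r_Hu}{2(1+au)}\;\frac{\sqrt R\,(R+1)}{R^2+R+1}>0.46>\omega .$$

Thus $|X|'\le FS'$, and so $|X|\le FS$. Put $\vartheta=|\Pi|/(F|\phi|)$. Since $|\Pi\phi|\ge F$,

$$|X|^2=|\Pi|^2+F^2|\phi|^2-2F^2\ge F^2(\vartheta+\vartheta^{-1}-2).$$

It follows that $\vartheta\le R^3$, so $|\hat z_-|=\omega\vartheta/R^3\le\omega$. This completes the proof of the theorem. ∎

### 2.6 Rate of radiation

Since $\partial_\alpha\ln(e^{\beta\omega}-1)>\omega\,\partial_\alpha\beta>0$, inequality (1) integrates to

$$N_\ell(\omega;\alpha_2)<e^{-\omega[\beta(\alpha_2)-\beta(\alpha_1)]/20}\,N_\ell(\omega;\alpha_1),\qquad0\le\alpha_1<\alpha_2\le M/5. \tag{18}$$

The whole spectrum is therefore strictly lowered. So are the particle flux and the power in each partial wave, and hence the total luminosity.

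By dimensional analysis the luminosity equals $M^{-1}$ times a function of $\alpha/M$, and we have shown that this function decreases. At fixed $r_H$, both $M=r_H^2/2+\alpha$ and $\alpha/M$ increase with $\alpha$. The luminosity thus also decreases strictly at fixed horizon radius, for $0\le\alpha\le r_H^2/8$.

### 2.7 Nonzero cosmological constant

For $\Lambda>0$ the horizons are at

$$r_\pm^2=\frac3\Lambda(1\pm d),\qquad d=\sqrt{1-\tfrac43\Lambda(M-\alpha)} .$$

The rate in [3] is evaluated at $r_+$, which is the cosmological horizon. This explains why it appeared independent of $\alpha$ for very small $\Lambda$. At the black hole horizon,

$$\beta_-=\frac{2\pi(r_-^2+4\alpha)}{r_-d},\qquad\partial_\alpha\ln\beta_-=\frac1{r_-^2d^2}\Big[3d-2+\frac{2d(2d-1)r_-^2}{r_-^2+4\alpha}\Big].$$

As $\Lambda\to0$ this derivative tends to its positive flat-space value, so the effect of the coupling does not become negligible. It remains positive for $\Lambda(M-\alpha)\le5/12$.

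For $9/16\le\Lambda(M-\alpha)<3/4$ the derivative is negative. The potential is integrable, so $\mathcal T_\ell\to1$ as $\omega\to\infty$. Of two black holes in this range with the same $M$ and $\Lambda$, the one with the larger coupling therefore emits more at sufficiently high frequency in each partial wave. The suppression cannot extend to every $\Lambda$.

## 3 Conclusion

We have shown that the Gauss–Bonnet coupling lowers the exact scalar emission rate of the asymptotically flat five-dimensional Lovelock black hole, at every frequency and in every partial wave. This holds throughout $0\le\alpha\le M/5$, and hence for every linearly stable black hole with positive coupling. It extends the conclusion of [3] from the tunneling exponent to the full spectrum, with the explicit bound (18). It also proves, for $\Lambda=0$, the kind of decrease in luminosity found numerically in [8].

The proof does not cover the unstable black holes with $M/5<\alpha<M$, massive fields or other spins. Whether the suppression of every mode persists for small positive $\Lambda$ also remains open.
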